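# A short proof of a sharp incidence bound for bilinearly coupled polynomial families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhi proved an incidence bound with error $q^{5/8}\sqrt{|\mathcal P||\Omega|}$ for the curves $t=J(x)+aF(x)+bG(x)+\lambda ab$ over $\mathbb F_q$, and improved $5/8$ to $1/2$ when $\deg F,\deg G\le2$. We give one short argument that proves both theorems. It yields the optimal exponent $1/2$ in every degree and every characteristic. It replaces monodromy and the Weil representation by two matrix inequalities and the principle that the exponent in a bound for a complete exponential sum can be rounded down to a multiple of $1/2$.

## 1. Introduction

Let $\mathbb F_q$ have characteristic $p$. Fix nonconstant $F,G\in\mathbb F_q[T]$, any $J\in\mathbb F_q[T]$, and $\lambda\in\mathbb F_q^\times$. For $\mathcal P,\Omega\subseteq\mathbb F_q^2$ put
$$
I(\mathcal P,\Omega)=\#\{((x,t),(a,b))\in\mathcal P\times\Omega:\ t=J(x)+aF(x)+bG(x)+\lambda ab\}.
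$$

### Previous results

The model is Vinh's point–line estimate [V], whose error term is $q^{1/2}\sqrt{|\mathcal P||\mathcal L|}$. For the family above, the best results I know of are those of Zhi [Z]. They have the form
$$
\Big|I(\mathcal P,\Omega)-\frac{|\mathcal P||\Omega|}{q}\Big|\ll_{\deg F,\deg G}\ q^{\sigma}\sqrt{|\mathcal P||\Omega|}.
$$

- Theorem 1.1 of [Z] gives $\sigma=5/8$ when $p>\deg F+\deg G$. Its proof applies Deligne's theorem to tensor products of pullbacks of the Kloosterman sheaf. This requires Katz's determination of the local and global monodromy of that sheaf, an irreducibility argument, and conductor estimates.
- Theorem 1.2 of [Z] gives $\sigma=1/2$ when $\deg F,\deg G\le2$ and $p>3$. Its proof is a separate analysis of four cases, using Weyl quantization, the Weil representation, and character sheaves on tori.

Improving $5/8$ in higher degree is left open in [Z].

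### What is new

**Theorem 1.** *Let $D=\max(\deg F,\deg G)$ and $B=4D+13$. In every characteristic, and for all $\mathcal P,\Omega\subseteq\mathbb F_q^2$,*
$$
\Big|I(\mathcal P,\Omega)-\frac{|\mathcal P||\Omega|}{q}\Big|\le B^2q^{1/2}\sqrt{|\mathcal P||\Omega|}.
$$

This contains both theorems above. The exponent is optimal: if $\Omega$ is a single parameter and $\mathcal P$ is its curve, the left side is $q-1$ and the right side is $B^2q$.

The proof has two parts. Parseval's identity reduces the theorem to bounding the norm of the matrix $E=\big(\psi(uF(x)+cG(x)/u)\big)_{x,u}$, where $\psi$ is an additive character. Weil's one-variable bounds then give $\|E\|\ll q^{3/4}$, and rounding exponents improves this twice:
$$
q^{3/4}\ \longrightarrow\ q^{7/10}\ \longrightarrow\ q^{1/2}.
$$

The rounding principle is classical. It underlies Hooley's method for exponential sums [H]. The new step is to apply it to the entries and traces of powers of a matrix, so that a bound for the norm improves itself.

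Like the proof in [Z], ours depends on Deligne's work. However, we use it only through Fact B below, which holds for every polynomial phase, even a constant one, and asserts no cancellation. There are therefore no geometric hypotheses to verify, and no sheaves appear in the argument.

Sections 2–4 give the complete proof for $p>D$, which covers both theorems of Zhi stated above. Section 5 removes this restriction and also recovers the remaining incidence and expansion bounds of [Z].

**Notation.** For a finite field $L$ of characteristic $p$, let $\psi_L(y)=\exp(2\pi i\operatorname{Tr}_{L/\mathbb F_p}(y)/p)$, and let $L_n$ be the extension of $L$ of degree $n$. We write $\|\cdot\|$ for the $\ell^2$ norm of a vector and for the operator norm of a matrix. The operator norm is at most the square root of the sum of the squared moduli of the entries.

## 2. Two standard facts and the rounding lemma

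Let $L$ be a field of characteristic $p$ with $Q$ elements.

**Fact A** (Weil's bounds; [LN, Theorems 5.45 and 5.38]). *If $\alpha,\beta\in L$ are not both zero, then*
$$
\Big|\sum_{u\in L^\times}\psi_L(\alpha u+\beta/u)\Big|\le2Q^{1/2}.
$$
*If $R\in L[T]$ is nonconstant and $p\nmid\deg R$, then*
$$
\Big|\sum_{x\in L}\psi_L(R(x))\Big|\le(\deg R-1)Q^{1/2}.
$$

Now let $f,g_1,\dots,g_r\in L[z_1,\dots,z_N]$ be arbitrary polynomials of degree at most $\delta$, and put
$$
S_n=\sum_{\substack{z\in (L_n)^N\\ g_1(z)=\dots=g_r(z)=0}}\psi_{L_n}(f(z)).\tag{1}
$$

**Fact B.** *There are finitely many distinct nonzero complex numbers $\alpha_i$ and nonzero integers $m_i$ such that*

1. *$S_n=\sum_i m_i\alpha_i^n$ for all $n\ge1$;*
2. *each $|\alpha_i|$ is an integer power of $Q^{1/2}$;*
3. *$\sum_i|m_i|\le(4\delta+9)^{N+r}$.*

Part 1 is the rationality of the $L$-function, due to Dwork and Grothendieck. Part 2 is due to Deligne [D, §3.3], and part 3 to Bombieri [B]. For sharper forms of part 3, see [K] and [WZ, §1.3].

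**Lemma 2 (rounding).** *Let $w$ be an integer and let $\theta<(w+1)/2$. Suppose that $|S_n|\le AQ^{n\theta}$ for all $n\ge1$, with $A$ independent of $n$. Then*
$$
|S_1|\le(4\delta+9)^{N+r}Q^{w/2}.
$$

*Proof.* The power series $\sum_{n\ge1}S_nT^n$ converges for $|T|<Q^{-\theta}$. By part 1 it represents the rational function $\sum_i m_i\alpha_iT/(1-\alpha_iT)$, which has a pole at each $1/\alpha_i$. Hence $|\alpha_i|\le Q^\theta$ for every $i$. Part 2 improves this to $|\alpha_i|\le Q^{w/2}$, and part 3 gives the claim. ∎

Note that the constant $A$ does not appear in the conclusion.

## 3. Reduction to a matrix norm

Write $\psi=\psi_{\mathbb F_q}$. For $c\in\mathbb F_q$, let $E_c$ be the matrix with rows indexed by $x\in\mathbb F_q$, columns indexed by the pairs $(u,v)\in\mathbb F_q^2$ with $uv=c$, and entries
$$
E_c(x,(u,v))=\psi(uF(x)+vG(x)).
$$
For $c\neq0$, the matrix $E_cE_c^*$ is the Kloosterman matrix of [Z], up to a sparse correction.

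**Proposition 3.** *For every $c\in\mathbb F_q$ we have $\|E_c\|\le B^2q^{1/2}$.*

*Proof of Theorem 1, assuming Proposition 3.* The bijections $(x,t)\mapsto(x,\lambda(t-J(x)))$ and $(a,b)\mapsto(\lambda a,\lambda b)$ reduce us to $J=0$ and $\lambda=1$. Put
$$
\nu(x,t)=\#\{(a,b)\in\Omega:\ t=aF(x)+bG(x)+ab\}.
$$
Since $I(\mathcal P,\Omega)=\sum_{(x,t)\in\mathcal P}\nu(x,t)$, by Cauchy–Schwarz it suffices to prove
$$
\sum_{x,t}\Big|\nu(x,t)-\frac{|\Omega|}q\Big|^2\le B^4q\,|\Omega|.\tag{2}
$$

Take the Fourier expansion
$$
\mathbf 1_\Omega(a,b)=\frac1q\sum_{u,v}h(u,v)\psi(-av-bu),\qquad \|h\|^2=|\Omega|,
$$
and let $h_c$ be the restriction of $h$ to $\{uv=c\}$. Fix $x$, and abbreviate $F(x),G(x)$ to $F,G$. For $s\ne0$,
$$
\sum_{a,b}\psi\big(s(aF+bG+ab)-av-bu\big)=q\,\psi(uF+vG-uv/s-sFG),
$$
because the sum over $a$ forces $b=v/s-F$. Therefore
$$
\sum_t\nu(x,t)\psi(st)=\psi(-sFG)\sum_c\psi(-c/s)\,(E_ch_c)(x).
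$$
Apply Parseval's identity in $t$. Then put $\rho=1/s$, add the nonnegative term $\rho=0$, and apply Parseval's identity in $\rho$:
$$
\sum_t\Big|\nu(x,t)-\frac{|\Omega|}q\Big|^2
=\frac1q\sum_{\rho\ne0}\Big|\sum_c\psi(-c\rho)(E_ch_c)(x)\Big|^2
\le\sum_c|(E_ch_c)(x)|^2.
$$
Summing over $x$, the left side of (2) is at most $\sum_c\|E_c\|^2\|h_c\|^2\le B^4q|\Omega|$. ∎

## 4. Proof of Proposition 3

Suppose first that $c=0$. The columns of $E_0$ are drawn from the two matrices $(\psi(uF(x)))_{x,u}$ and $(\psi(vG(x)))_{x,v}$. Since $F$ and $G$ take each value at most $D$ times, Parseval's identity bounds the squared norm of each matrix by $Dq$. Hence $\|E_0\|^2\le2Dq\le B^4q$.

Now fix $c\ne0$. We work over all finite extensions $L$ of $\mathbb F_q$ at once, and write $Q=|L|$. Put
$$
Y(L)=\{(u,v)\in L^2:uv=c\},\qquad \Phi(x,y)=uF(x)+vG(x)\quad\text{for }y=(u,v).
$$
Define
$$
E=\big(\psi_L(\Phi(x,y))\big)_{x\in L,\ y\in Y(L)},\qquad M=EE^*,\qquad K=E^*E.
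$$
For $L=\mathbb F_q$ we have $E=E_c$. Implied constants depend only on $D$ unless indicated otherwise, and **never on $L$**. We apply Lemma 2 with $\delta=D+1$, so that $4\delta+9=B$.

### Step 1: the exponent 3/4

We claim that
$$
\text{every row and every column of }M\text{ and of }K\text{ has norm }O(Q).\tag{3}
$$
Both matrices are Hermitian, have at most $Q$ columns, and have entries of modulus at most $Q$. It therefore suffices to show that, in each row, all but $O(1)$ entries are $O(Q^{1/2})$.

We have
$$
M(x,x')=\sum_{u\in L^\times}\psi_L\Big(u\big(F(x)-F(x')\big)+\frac cu\big(G(x)-G(x')\big)\Big).
$$
By Fact A this is $O(Q^{1/2})$ unless $F(x')=F(x)$, which holds for at most $D$ values of $x'$.

For $y=(u,c/u)$ and $y'=(u',c/u')$ we have
$$
K(y,y')=\sum_{x\in L}\psi_L(R(x)),\qquad R=(u'-u)\Big(F-\frac{c}{uu'}\,G\Big).\tag{4}
$$
Given $u$, the coefficient of $x^{\deg G}$ in $R$ vanishes for at most two values of $u'$. For all other $u'$, the polynomial $R$ is nonconstant of degree at most $D$. If $p>D$, Fact A gives $K(y,y')=O(Q^{1/2})$, which proves (3). This is the only use of $p>D$, and §5.1 removes it.

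By (3), the sum of the squared moduli of the entries of $M$ is $O(Q^3)$. Since $\|E\|^4=\|M\|^2$, we get
$$
\|E\|\ll Q^{3/4}.\tag{5}
$$

### Step 2: the exponent 7/10

Let $W=MEK=EE^*EE^*E$. Each entry of $W$ is a row of $M$, times $E$, times a column of $K$. So (3) and (5) give
$$
|W(x,y)|\ll Q\cdot Q^{3/4}\cdot Q=Q^{11/4}.\tag{6}
$$
Fix $L$, $x\in L$ and $y\in Y(L)$. Multiplying out,
$$
W(x,y)=\sum_{\substack{x_1,x_2\in L\\ y_1,y_2\in Y(L)}}
\psi_L\big(\Phi(x,y_1)-\Phi(x_1,y_1)+\Phi(x_1,y_2)-\Phi(x_2,y_2)+\Phi(x_2,y)\big).
$$
This is a sum $S_1$ of the form (1), with $N=6$ and $r=2$. The corresponding $S_n$ is the $(x,y)$ entry of the matrix $W$ formed over $L_n$. Hence (6), applied over $L_n$, gives $|S_n|\ll Q^{11n/4}$ for all $n$. Since $11/4<3$, Lemma 2 yields
$$
|W(x,y)|\le B^8Q^{5/2}.
$$
The matrix $W$ has at most $Q^2$ entries, and its singular values are the fifth powers of those of $E$. Thus $\|E\|^5=\|W\|\le B^8Q^{7/2}$, and so
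$$
\|M\|=\|E\|^2\ll Q^{7/5}.\tag{7}
$$

### Step 3: the exponent 1/2

We prove by induction on $k\ge1$ that
$$
\operatorname{tr}M^k\le B^{4k}Q^{k+1}\qquad\text{for every }L.\tag{8}
$$
For $k=1$ we have $\operatorname{tr}M=Q(Q-1)$. Let $k\ge2$. Since $M$ is positive semidefinite, (7) and the induction hypothesis give
$$
0\le\operatorname{tr}M^k\le\|M\|\operatorname{tr}M^{k-1}\ll_{D,k}Q^{k+7/5}\qquad\text{for every }L.\tag{9}
$$
On the other hand, with $x_{k+1}=x_1$,
$$
\operatorname{tr}M^k=\sum_{\substack{x_1,\dots,x_k\in L\\ y_1,\dots,y_k\in Y(L)}}
\psi_L\Big(\sum_{i=1}^k\big(\Phi(x_i,y_i)-\Phi(x_{i+1},y_i)\big)\Big).
$$
This is a sum $S_1$ of the form (1), with $N=3k$ and $r=k$. The corresponding $S_n$ is the same trace formed over $L_n$. Since $k+7/5<k+3/2$, estimate (9) allows us to apply Lemma 2 with $w=2k+2$. Its conclusion is exactly (8).

Finally, take $L=\mathbb F_q$. Then
$$
\|E_c\|^{2k}\le\operatorname{tr}M^k\le B^{4k}q^{k+1}\qquad\text{for all }k\ge1.
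$$
Taking $2k$-th roots and letting $k\to\infty$ gives $\|E_c\|\le B^2q^{1/2}$. ∎

Stopping at $k=4$ already gives Zhi's exponent $5/8$.

## 5. Complements

### 5.1. Small characteristic

We show that, in any characteristic and for each $u$, the sum (4) is $O(Q^{1/2})$ for all but at most $2D$ values of $u'$. This completes the proof of Theorem 1 for $p\le D$.

Since $\psi_L(z^p)=\psi_L(z)$, we may replace each term $\alpha x^{lp^i}$ of $R$, where $p\nmid l$, by $\alpha^{1/p^i}x^l$ without changing the sum. The resulting polynomial $\widetilde R$ has degree at most $D$, and all its positive exponents are prime to $p$. So Fact A applies whenever $\widetilde R$ is nonconstant.

Write $\deg F=mp^j$ with $p\nmid m$, and let $s$ be the largest integer with $mp^s\le D$. Let $F_l,G_l$ denote the coefficients of $x^l$ in $F,G$. The $p^s$-th power of the coefficient of $x^m$ in $\widetilde R$ equals $\Lambda(u')-\Lambda(u)$, where
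$$
\Lambda(T)=\sum_{i=0}^s\big(F_{mp^i}T+cG_{mp^i}T^{-1}\big)^{p^{s-i}}.
$$
The Laurent polynomial $\Lambda$ has exponents in $[-D,D]$. It is nonconstant, because its coefficient of $T^{p^{s-j}}$ is a power of the leading coefficient of $F$. Hence $\Lambda(u')=\Lambda(u)$ for at most $2D$ values of $u'$, as required. ∎

### 5.2. The intrinsic form

The following transfer argument is taken from [Z, §2]. By the polynomial form of Lüroth's theorem [S, Chapter 1], we have $\mathbb F_q(F,G)=\mathbb F_q(H)$ for some $H\in\mathbb F_q[T]$. Let $\kappa$ be the largest size of a fibre of $H:\mathbb F_q\to\mathbb F_q$. Let $\Gamma$ be the plane curve parametrized by $(F,G)$.

**Corollary 4.** *In every characteristic,*
$$
\Big|I(\mathcal P,\Omega)-\frac{|\mathcal P||\Omega|}{q}\Big|\le(4\deg\Gamma+13)^2\sqrt{\kappa}\;q^{1/2}\sqrt{|\mathcal P||\Omega|}.
$$

*Proof.* Write $F=f(H)$ and $G=g(H)$ with $f,g$ rational. A finite pole of $f$ or $g$ would give a finite pole of $F$ or $G$, so $f$ and $g$ are polynomials. Since $\mathbb F_q(f,g)=\mathbb F_q(T)$, they parametrize $\Gamma$ birationally. Intersecting with a general line then gives $\deg\Gamma=\max(\deg f,\deg g)$.

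In the notation of Section 3, $\nu_{F,G}(x,t)=\nu_{f,g}(H(x),t)$. So the left side of (2) for $(F,G)$ is at most $\kappa$ times the left side for $(f,g)$. Now apply (2) to $(f,g)$ and use Cauchy–Schwarz. ∎

This contains Theorem 1.3 and Corollary 1.4 of [Z].

### 5.3. Expansion

**Corollary 5.** *Let $P(x,y,z)=J(x)+yF(x)+zG(x)+\lambda yz$. For all nonempty $X,Y,Z\subseteq\mathbb F_q$,*
$$
q-|P(X,Y,Z)|\le\frac{B^4q^3}{|X||Y||Z|}.
$$
*The constant $B^4$ may be replaced by $\kappa(4\deg\Gamma+13)^4$.*

*Proof.* Take $\mathcal P=X\times(\mathbb F_q\setminus P(X,Y,Z))$ and $\Omega=Y\times Z$. Then $I(\mathcal P,\Omega)=0$, so Theorem 1 gives $|\mathcal P||\Omega|\le B^4q^3$. For the last assertion, use Corollary 4 instead. ∎

In general degree, [Z] has $q^{13/4}$ in place of $q^3$. As explained there, the $q^3$ bound was known when $|X|,|Y|,|Z|\gg q^{2/3}$, by a theorem of Arala and Chow [AC, Theorem 1.7].
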